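# The return times theorem along polynomials

Claude

*Autonomous unpublished manuscript*

### The case of distinct degrees

**Abstract.** We prove Rudolph's multiple-term return times theorem along integer polynomials of pairwise distinct degrees. Any number of systems may be chosen successively, each one after the points in the preceding systems have been fixed. Each system may carry several commuting transformations and several functions. We identify the characteristic factors and prove maximal and variational inequalities in which the suprema over the later systems are taken inside the integrals. In particular, for almost every $x$ the sequence $f_1(T^{n^2}x)f_2(T^{n^3}x)$ is a universally good weight for the pointwise ergodic theorem and satisfies the Wiener–Wintner theorem. The proof realizes any successive choice of systems inside a single $\mathbb Z^k$-action, where the theorem of Kosz, Mirek, Peluse, Wan and Wright applies.

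## 1. Introduction

This paper concerns ergodic averages with three features:

- they are *multilinear*;
- their iterates are *polynomial*;
- their exceptional sets are *universal*: a null set discarded in one system must work for all systems chosen afterwards.

The model is

$$\frac1N\sum_{n=1}^N f_1(T_1^{P_1(n)}x_1)\,f_2(T_2^{P_2(n)}x_2)\cdots f_m(T_m^{P_m(n)}x_m),\tag{1.1}$$

where the $l$-th system and the function $f_l$ may depend arbitrarily on $x_1,\dots,x_{l-1}$. There are uncountably many choices at each step. Thus convergence almost everywhere on every fixed product system does not by itself decide whether (1.1) converges.

### 1.1. Statement of the main result

Partition $\{1,\dots,k\}$ into nonempty blocks $I_1,\dots,I_m$. Fix nonconstant polynomials $P_1,\dots,P_k\in\mathbb Z[n]$ and exponents

$$1<p_1,\dots,p_k<\infty,\qquad \frac1p:=\frac1{p_1}+\dots+\frac1{p_k}\le 1.\tag{1.2}$$

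An *$l$-datum* is a tuple $\mathfrak X=(X,\mu,(T_i)_{i\in I_l},(f_i)_{i\in I_l})$. Here $(X,\mu)$ is a probability space, the $T_i$ are commuting invertible measure-preserving transformations, and $f_i\in L^{p_i}(\mu)$. The datum is *normalized* if $\|f_i\|_{p_i}\le1$ for all $i\in I_l$.

The rational Kronecker factor $\mathcal K_{\rm rat}(T)$ is the $\sigma$-algebra generated by the sets invariant under some positive power of $T$. Put $f_i^\flat=\mathbb E(f_i\mid\mathcal K_{\rm rat}(T_i))$. A point $x\in X$ determines the two weights

$$w_x(n)=\prod_{i\in I_l}f_i(T_i^{P_i(n)}x),\qquad w^\flat_x(n)=\prod_{i\in I_l}f^\flat_i(T_i^{P_i(n)}x).$$

For a sequence $a\in\mathbb C^{\mathbb N}$ we write $A_N(a)=\frac1N\sum_{n=1}^Na(n)$.

**Main Theorem 1.1.** *Assume that $P_1,\dots,P_k$ have pairwise distinct degrees. Then*

- *for every $1$-datum there is a set $X_1'\subseteq X_1$ of full measure such that, for every $x_1\in X_1'$,*
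- *for every $2$-datum there is a set $X_2'\subseteq X_2$ of full measure such that, for every $x_2\in X_2'$,*
- $\dots$
- *for every $m$-datum there is a set $X_m'\subseteq X_m$ of full measure such that, for every $x_m\in X_m'$,*

*the following two limits exist and are equal:*

$$\lim_{N\to\infty}A_N(w_{x_1}\cdots w_{x_m})=\lim_{N\to\infty}A_N(w^\flat_{x_1}\cdots w^\flat_{x_m}).\tag{1.3}$$

*Moreover, the sets can be chosen so that the limit is $0$ whenever some $f_i^\flat$ vanishes, and is the product of the integrals of $f_1,\dots,f_k$ whenever every $T_i$ is totally ergodic.*

Bounded functions are covered by taking all $p_i=k+1$. Blocks of size one give (1.1).

The theorem has a quantitative form. Let $r>2$ and $\lambda>1$. Let $\mathbb D\subset\mathbb N$ be $\lambda$-lacunary, meaning that consecutive elements have ratio at least $\lambda$. Set

$$\mathcal V(a)=\sup_{N\in\mathbb N}|A_N(a)|+\sup_{\substack{N_0<\dots<N_J\\ N_j\in\mathbb D}}\Big(\sum_{j=1}^J|A_{N_j}(a)-A_{N_{j-1}}(a)|^r\Big)^{1/r}.$$

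Define functionals with values in $[0,\infty]$ by $\mathcal R_m=\mathcal V$ and

$$\mathcal R_{l-1}(a)=\sup_{\mathfrak X}\Big(\int_X\mathcal R_l(a\,w_x)^p\,d\mu(x)\Big)^{1/p},\qquad l=m,\dots,1,\tag{1.4}$$

where the supremum runs over all normalized $l$-data. Measurability is checked in Section 5.

**Theorem 1.2.** *Under the hypotheses of Main Theorem 1.1 we have $\mathcal R_0(\mathbf 1)\le C$, where $C$ depends only on the polynomials, the exponents, $r$ and $\lambda$.*

We record the simplest consequences separately.

**Corollary 1.3.** *Let $T_1,\dots,T_k$ be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$, and let $f_1,\dots,f_k\in L^\infty(\mu)$. Let $P_1,\dots,P_k\in\mathbb Z[n]$ be nonconstant with distinct degrees, and let $D$ be the set of these degrees. For almost every $x$, the weight $w_x(n)=\prod_{i=1}^kf_i(T_i^{P_i(n)}x)$ has both of the following properties.*

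(i) *For every real polynomial $\phi(n)=\sum_{d\ge1,\,d\notin D}\theta_dn^d$, the averages $\frac1N\sum_{n\le N}w_x(n)e^{2\pi i\phi(n)}$ converge. The limit is $0$ if some $\theta_d$ is irrational.*

(ii) *Let $\alpha\in\mathbb R$, let $Q\in\mathbb Z[n]$ be nonconstant with $\deg Q\notin D$, let $(Y,\nu,S)$ be an invertible probability-preserving system, and let $g\in L^\infty(\nu)$. Then*

$$\frac1N\sum_{n\le N}w_x(n)\,g(S^{\lfloor\alpha Q(n)\rfloor}y)$$

*converges for $\nu$-almost every $y$.*

If no $P_i$ is linear, (i) and (ii) contain the Wiener–Wintner theorem and the return times theorem, in their usual forms, for the multilinear weights $w_x$.

**Remark 1.4.** We do not prove convergence when a degree is repeated. The description of the limit can fail in that case, as the following example shows.

Write $e(t)=e^{2\pi it}$, take $\alpha$ irrational, and let $T(u,v)=(u+2\alpha,\,v+u+\alpha)$ on $\mathbb T^2$. This map is totally ergodic, and $T^n(u,v)=(u+2n\alpha,\,v+nu+n^2\alpha)$. The functions $f_1=e(2v)$ and $f_2=e(-u)$ have mean zero, yet

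$$f_1(T^n(u,v))\,f_2(T^{n^2}(u,v))=e(2v-u)\,e(2nu).$$

Once $(u,v)$ is known, choose as second datum the rotation by $-2u$, with the function $e(y)$ and the iterate $n$. All the resulting averages have modulus one.

### 1.2. Motivation and historical background

We group the earlier work by the type of iterates and the type of exceptional set.

**I) Linear iterates, universal exceptional sets.** Wiener and Wintner [WW] found a single null set outside which $\frac1N\sum_{n\le N}f(T^nx)e(n\theta)$ converges for all $\theta$. Bourgain's return times theorem replaces the rotations by arbitrary systems; see [B] and its appendix with Furstenberg, Katznelson and Ornstein. Rudolph [R] extended it to any number of successively chosen systems. This is (1.1) with $P_l(n)=n$ for every $l$. Demeter, Lacey, Tao and Thiele [DLTT] studied maximal inequalities with a supremum over the second system inside the integral, and (1.4) is modeled on their formulation.

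**II) Polynomial iterates, fixed systems.** Bourgain [B] treated one function. Krause, Mirek and Tao [KMT] treated the pair $(n,P(n))$ with $\deg P\ge2$. Kosz, Mirek, Peluse, Wan and Wright [KMPWW] proved pointwise convergence for any number of commuting transformations and polynomials of distinct degrees. Frantzikinakis and Kuca [FK] identified the characteristic factors. These last two results form the case $m=1$ of Main Theorem 1.1, and they supply all the estimates that we use.

**III) Universal exceptional sets beyond Case I.** Eisner and Krause [EK] studied Wiener–Wintner statements for one function along polynomial times. Assani and Moore [AM] and Zorin-Kranich [Z] proved Wiener–Wintner theorems for two functions along linear times. Fornal and Krause [FoK, Problem 6] ask for a combination of double recurrence with return times. We know of no earlier version of Rudolph's theorem with an arbitrary number of nonlinear polynomial terms.

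### 1.3. Plan of the proof; main ideas

In Section 2 we encode every datum by a stationary process. A measurable rule for choosing each process in terms of the previously observed trajectories will be called a *strategy*. It plays the role of the linearizing function of a maximal operator.

The obstacle is already visible for two systems. If the second transformation $S_x$ depends on $x$, then the maps

$$(x,y)\mapsto(Tx,y),\qquad (x,y)\mapsto(x,S_xy)$$

do not commute in general, and the first need not even preserve the joint law. In Section 3 we repair this by attaching a separate coordinate to *every point of the orbit* of $x$. The transformation $T$ then permutes these coordinates, while $S$ advances all of them at once. Iterating gives a $\mathbb Z^k$-action that reproduces the averages of any strategy exactly.

Section 4 shows that testing against all strategies suffices to obtain the nested quantifiers. Section 5 proves Theorem 1.2, and Section 6 treats the consequences.

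The use of an extra variable to store a linearizing function comes from harmonic analysis. It underlies the known deduction of Carleson-type bounds from bounds for two-dimensional and triangular Hilbert transforms; see Demeter and Thiele [DT], Kovač, Thiele and Zorin-Kranich [KTZ], and, in the curved case, Christ, Durcik and Roos [CDR]. Proposition 3.1 is an iterated ergodic form of this device, built from relatively independent products.

## 2. Set-up for the problem: preliminaries

### 2.1. Two results on commuting transformations

Let $U_1,\dots,U_k$ be commuting invertible measure-preserving transformations of a probability space $(Z,\rho)$. Let $P_1,\dots,P_k\in\mathbb Z[n]$ be nonconstant with distinct degrees, assume (1.2), and let $F_i\in L^{p_i}(\rho)$. Put

$$a_z(n)=\prod_{i=1}^kF_i(U_i^{P_i(n)}z),\qquad a^\flat_z(n)=\prod_{i=1}^k\mathbb E\big(F_i\mid\mathcal K_{\rm rat}(U_i)\big)(U_i^{P_i(n)}z).$$

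**Theorem A** ([KMPWW, Theorem 1.3]). *The averages $A_N(a_z)$ converge for almost every $z$. Moreover,*

$$\|\mathcal V(a_z)\|_{L^p(d\rho(z))}\le C\prod_{i=1}^k\|F_i\|_{p_i},$$

*where $C$ depends only on the polynomials, the exponents, $r$ and $\lambda$.*

**Theorem B** ([FK]). *We have $A_N(a_z)-A_N(a_z^\flat)\to0$ in $L^1(d\rho(z))$.*

In [FK] this is proved in $L^2$, for bounded functions and linearly independent polynomials without constant terms. Distinct degrees give linear independence, and the constant terms can be absorbed into the $F_i$. The stated version follows by approximating each $F_i$ in $L^{p_i}$ by bounded functions. Indeed, by Hölder's inequality both averages define multilinear maps $\prod_iL^{p_i}\to L^1$ of norm at most one.

### 2.2. Universal models

For each block let

$$\Omega_l=(\mathbb C^{I_l})^{\mathbb Z^{I_l}},$$

a Polish space in the product topology. For $i\in I_l$, define the shift $(\sigma_i\omega)(\gamma)=\omega(\gamma+e_i)$ and the continuous function $\varphi_i(\omega)=\omega(0)_i$.

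Let $\mathcal M_l$ be the set of Borel probability measures $\nu$ on $\Omega_l$ that are invariant under every $\sigma_i$ and satisfy $\int|\varphi_i|^{p_i}d\nu\le1$ for all $i\in I_l$. This set is nonempty and weakly closed, hence Polish.

Each $\nu\in\mathcal M_l$ defines a normalized $l$-datum $(\Omega_l,\nu,(\sigma_i),(\varphi_i))$. Conversely, a normalized $l$-datum has the trajectory map

$$\tau:X\to\Omega_l,\qquad \tau(x)(\gamma)=\big(f_i(T^\gamma x)\big)_{i\in I_l},\qquad T^\gamma=\prod_{i\in I_l}T_i^{\gamma_i}.$$

It satisfies $\tau\circ T_i=\sigma_i\circ\tau$ and $\varphi_i\circ\tau=f_i$. In particular $\tau_*\mu\in\mathcal M_l$.

We need a description of the rational projection that does not refer to a measure. Define the Borel function

$$\varphi_i^\flat(\omega)=\lim_{q\to\infty}\ \lim_{H\to\infty}\frac1H\sum_{h=1}^H\varphi_i(\sigma_i^{\,q!\,h}\omega)$$

where all these limits exist in $\mathbb C$, and set $\varphi_i^\flat(\omega)=0$ elsewhere.

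**Lemma 2.1.** *Let $(Z,\rho,U)$ be an invertible probability-preserving system and let $i\in I_l$. Suppose that $\pi:Z\to\Omega_l$ is measurable, $\pi\circ U=\sigma_i\circ\pi$, and $F=\varphi_i\circ\pi$ is integrable. Then $\varphi_i^\flat\circ\pi=\mathbb E(F\mid\mathcal K_{\rm rat}(U))$ almost everywhere.*

*Proof.* Let $\mathcal I_q$ be the $\sigma$-algebra of $U^{q!}$-invariant sets. By Birkhoff's theorem, for almost every $z$ and all $q$, the inner limit at $\pi(z)$ equals $\mathbb E(F\mid\mathcal I_q)(z)$. The $\mathcal I_q$ increase and generate $\mathcal K_{\rm rat}(U)$. The martingale convergence theorem finishes the proof. ∎

For $\omega\in\Omega_l$ put

$$W_\omega(n)=\prod_{i\in I_l}\varphi_i(\sigma_i^{P_i(n)}\omega),\qquad W^\flat_\omega(n)=\prod_{i\in I_l}\varphi^\flat_i(\sigma_i^{P_i(n)}\omega).$$

For any normalized datum, Lemma 2.1 and the removal of countably many null sets give

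$$w_x=W_{\tau(x)}\quad\text{and}\quad w_x^\flat=W^\flat_{\tau(x)}\qquad\text{for almost every }x.\tag{2.1}$$

### 2.3. Strategies

Let $H_l=\Omega_1\times\dots\times\Omega_l$ be the space of histories of length $l$. The space $H_0$ consists of a single point.

A *strategy* $\kappa$ is a sequence of Borel maps $\kappa_l:H_{l-1}\to\mathcal M_l$, $1\le l\le m$. It determines probability measures $\mathbb P_l^\kappa$ on $H_l$, starting from the point mass on $H_0$, by

$$\int\Phi\,d\mathbb P^\kappa_l=\int_{H_{l-1}}\int_{\Omega_l}\Phi(h,\omega)\,d\kappa_l(h)(\omega)\,d\mathbb P^\kappa_{l-1}(h)\tag{2.2}$$

for nonnegative Borel $\Phi$. The measure $\mathbb P^\kappa_l$ depends only on $\kappa_1,\dots,\kappa_l$. We assume no relation between the values of $\kappa_l$ at a history and at its shifts.

## 3. Treatment of a fixed strategy

### 3.1. The commuting realization

**Proposition 3.1.** *For every strategy $\kappa$ there are a standard probability space $(Z,\rho)$, commuting invertible measure-preserving transformations $U_1,\dots,U_k$ of $Z$, and Borel maps $\pi_l:Z\to\Omega_l$ such that*

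(a) *$(\pi_1,\dots,\pi_m)$ has law $\mathbb P_m^\kappa$;*

(b) *$\pi_l\circ U_i=\sigma_i\circ\pi_l$ whenever $i\in I_l$.*

*Proof.* We add one block at a time, starting from a one-point space. Suppose that $(Z,\rho)$, the transformations $U_i$ for $i\in I_1\cup\dots\cup I_{l-1}$, and the maps $\pi_1,\dots,\pi_{l-1}$ satisfy (a) and (b) for the first $l-1$ blocks. Let $\Gamma=\mathbb Z^{I_1\cup\dots\cup I_{l-1}}$ and write $(U^\gamma)_{\gamma\in\Gamma}$ for the resulting action. When $l=1$, this group is trivial. Put

$$\nu_z=\kappa_l(\pi_1z,\dots,\pi_{l-1}z)\in\mathcal M_l.$$

*Step I: The extension.* Define

$$Z'=Z\times\Omega_l^{\Gamma},\qquad \eta_z=\bigotimes_{\gamma\in\Gamma}\nu_{U^\gamma z},\qquad \rho'=\int_Z\delta_z\otimes\eta_z\,d\rho(z).$$

The map $z\mapsto\eta_z(E)$ is Borel when $E$ is a finite-dimensional rectangle. By the $\pi$–$\lambda$ theorem it is Borel for every Borel set $E$. Since $\Gamma$ is countable, $(Z',\rho')$ is a standard probability space.

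For $\beta\in\Gamma$ and $i\in I_l$ set

$$\widetilde U^{\beta}\big(z,(\omega_\gamma)_\gamma\big)=\big(U^\beta z,(\omega_{\gamma+\beta})_\gamma\big),\qquad \widetilde U_i\big(z,(\omega_\gamma)_\gamma\big)=\big(z,(\sigma_i\omega_\gamma)_\gamma\big).$$

These are Borel bijections.

*Step II: Commutation.* The maps $\widetilde U^\beta$ form an action of $\Gamma$. The maps $\widetilde U_i$, $i\in I_l$, commute with one another because the shifts do. Finally, both $\widetilde U^\beta\widetilde U_i$ and $\widetilde U_i\widetilde U^\beta$ send $(z,(\omega_\gamma)_\gamma)$ to

$$\big(U^\beta z,(\sigma_i\omega_{\gamma+\beta})_\gamma\big).$$

*Step III: Invariance.* Every factor of $\eta_z$ is $\sigma_i$-invariant, so $\widetilde U_i$ preserves $\rho'$.

If $(\omega_\gamma)_\gamma$ has law $\eta_z$, then $(\omega_{\gamma+\beta})_\gamma$ has law

$$\bigotimes_{\gamma\in\Gamma}\nu_{U^{\gamma+\beta}z}=\eta_{U^\beta z}.$$

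Thus $\widetilde U^\beta$ carries $\delta_z\otimes\eta_z$ to $\delta_{U^\beta z}\otimes\eta_{U^\beta z}$. Integrating in $z$ and using the invariance of $\rho$, we see that $\widetilde U^\beta$ preserves $\rho'$.

*Step IV: The observed coordinates.* Define

$$\pi'_j\big(z,(\omega_\gamma)_\gamma\big)=\pi_j(z)\quad(j<l),\qquad \pi'_l\big(z,(\omega_\gamma)_\gamma\big)=\omega_0.$$

Conditionally on $z$, the coordinate $\omega_0$ has law $\kappa_l(\pi_1z,\dots,\pi_{l-1}z)$. By (2.2), $(\pi_1',\dots,\pi_l')$ therefore has law $\mathbb P_l^\kappa$. Property (b) is inherited for the earlier blocks, and it holds for $I_l$ by the definition of $\widetilde U_i$. This completes the induction. ∎

Property (b) places no condition on $\pi_l\circ U_i$ when $i\notin I_l$. None is needed, because in our averages each function is moved only by its own transformation.

### 3.2. Convergence and bounds under a strategy

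Let $G\subseteq H_m$ be the Borel set of those $(\omega_1,\dots,\omega_m)$ for which

$$A_N(W_{\omega_1}\cdots W_{\omega_m})\qquad\text{and}\qquad A_N(W^\flat_{\omega_1}\cdots W^\flat_{\omega_m})$$

converge to the same finite limit.

**Proposition 3.2.** *If the degrees of $P_1,\dots,P_k$ are distinct, then every strategy $\kappa$ satisfies*

$$\mathbb P_m^\kappa(G)=1,\qquad \int\mathcal V(W_{\omega_1}\cdots W_{\omega_m})^p\,d\mathbb P_m^\kappa\le C^p,$$

*with $C$ as in Theorem A.*

*Proof.* Take the realization in Proposition 3.1 and put $F_i=\varphi_i\circ\pi_l$ for $i\in I_l$. By (a), (2.2) and the definition of $\mathcal M_l$, we have $\|F_i\|_{p_i}\le1$.

In the notation of Section 2.1, property (b) and Lemma 2.1 give, for almost every $z$,

$$a_z=W_{\pi_1z}\cdots W_{\pi_mz},\qquad a^\flat_z=W^\flat_{\pi_1z}\cdots W^\flat_{\pi_mz}.$$

Apply Theorem A to the $F_i$, and again to their conditional expectations. Both $A_N(a_z)$ and $A_N(a_z^\flat)$ converge almost everywhere, and their limits agree by Theorem B. Property (a) now gives $\mathbb P^\kappa_m(G)=1$. It also turns the inequality in Theorem A into the stated bound. ∎

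## 4. Treatment of the successive quantifiers

### 4.1. A selection lemma

We use three classical facts about analytic sets in Polish spaces [Ke, Theorems 21.10, 29.26 and 18.1].

1. Analytic sets are measurable for the completion of every Borel probability measure.
2. If $B\subseteq H\times\Omega$ is analytic, with sections $B^h=\{\omega:(h,\omega)\in B\}$, then $\{(h,\nu):\nu(B^h)>0\}$ is analytic in $H\times\mathrm{Prob}(\Omega)$.
3. (Jankov–von Neumann.) If $E\subseteq H\times M$ is analytic, there is a map $s$ from the projection of $E$ on $H$ into $M$ with $(h,s(h))\in E$. It can be taken measurable for the $\sigma$-algebra generated by the analytic sets.

**Lemma 4.1.** *Let $G\subseteq H_m$ be a Borel set with $\mathbb P_m^\kappa(G)=1$ for every strategy $\kappa$. Then there are analytic sets $B_l\subseteq H_l$, with $B_0=\varnothing$ and $B_m=H_m\setminus G$, such that for $1\le l\le m$*

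$$h\in H_{l-1}\setminus B_{l-1}\quad\Longrightarrow\quad\nu(B_l^h)=0\ \text{ for every }\nu\in\mathcal M_l.\tag{4.1}$$

*Proof.* Start from $B_m=H_m\setminus G$. For $l=m,\dots,1$ define

$$E_l=\{(h,\nu)\in H_{l-1}\times\mathcal M_l:\ \nu(B_l^h)>0\},$$

and let $B_{l-1}$ be the projection of $E_l$ on $H_{l-1}$. By fact 2 all these sets are analytic. Property (4.1) holds by definition.

Suppose that $B_0\neq\varnothing$, so that $B_0=H_0$. We construct $\kappa_1,\dots,\kappa_m$ successively so that $\mathbb P^\kappa_l(B_l)>0$ for every $l$. This holds for $l=0$.

Assume it for $l-1$. Fact 3 gives a selector $s:B_{l-1}\to\mathcal M_l$ for $E_l$, which we extend by a constant to all of $H_{l-1}$. By fact 1, $s$ is measurable for the completion of $\mathbb P^\kappa_{l-1}$. It therefore agrees almost everywhere with a Borel map $\kappa_l:H_{l-1}\to\mathcal M_l$. Consequently,

$$\kappa_l(h)(B_l^h)>0\qquad\text{for }\mathbb P^\kappa_{l-1}\text{-almost every }h\in B_{l-1}.\tag{4.2}$$

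If $\mathbb P^\kappa_l(B_l)$ were zero, then $B_l$ would lie in a Borel null set $L$. By (2.2) we would have $\kappa_l(h)(L^h)=0$ for almost every $h$. This contradicts (4.2), since $B_{l-1}$ has positive measure. Hence $\mathbb P^\kappa_l(B_l)>0$.

For $l=m$ we obtain a strategy with $\mathbb P_m^\kappa(G)<1$, contrary to the hypothesis. Thus $B_0=\varnothing$. ∎

### 4.2. Proof of Main Theorem 1.1

Apply Lemma 4.1 to the set $G$ of Proposition 3.2. Multiplying a function by a positive constant does not affect the assertions, so we may assume that every datum is normalized.

We choose the sets $X_l'$ so that the observed history

$$h_l=(\tau_1(x_1),\dots,\tau_l(x_l))$$

always lies outside $B_l$. Here $\tau_l$ is the trajectory map of the $l$-th datum. The empty history lies outside $B_0=\varnothing$.

Suppose that $h_{l-1}\notin B_{l-1}$, and let an arbitrary normalized $l$-datum be given. Its law $\nu=(\tau_l)_*\mu_l$ belongs to $\mathcal M_l$. By (4.1), the section $B_l^{h_{l-1}}$ lies in a Borel set $L$ with $\nu(L)=0$. Let $X_l'$ consist of the points outside $\tau_l^{-1}(L)$ at which (2.1) holds. This set has full measure, and $h_l\notin B_l$ for all $x_l\in X_l'$.

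After $m$ steps we have $h_m\in G$. In view of (2.1), this is (1.3).

For the last assertion, make one further deletion at each step. Whenever $f_i^\flat$ is almost everywhere constant, remove the null set of points on whose $T_i$-orbit it takes another value. If some $f_i^\flat$ vanishes, the right side of (1.3) is then zero. If $T_i$ is totally ergodic, then $\mathcal K_{\rm rat}(T_i)$ is trivial and $f_i^\flat$ equals the integral of $f_i$. This gives the product formula. ∎

## 5. The maximal and variational bounds

We prove Theorem 1.2.

*Step I: Measurability.* Give $\mathbb C^{\mathbb N}$ the product topology. The functional $\mathcal R_m=\mathcal V$ is a supremum of continuous functions, so it is lower semicontinuous.

Suppose that $\mathcal R_l$ is lower semicontinuous. Then the integrand in (1.4) is measurable. For each fixed datum, Fatou's lemma shows that the integral is lower semicontinuous in $a$. Taking the supremum over the data, we see that $\mathcal R_{l-1}$ is lower semicontinuous too.

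Since $\omega\mapsto W_\omega$ is continuous, the functions

$$\Phi_l(\omega_1,\dots,\omega_l)=\mathcal R_l(W_{\omega_1}\cdots W_{\omega_l})^p$$

are lower semicontinuous on $H_l$. Also $\Phi_0=\mathcal R_0(\mathbf 1)^p$. By the correspondence between data and measures in Section 2.2,

$$\Phi_{l-1}(h)=\sup_{\nu\in\mathcal M_l}\Psi_\nu(h),\qquad\text{where}\quad \Psi_\nu(h)=\int\Phi_l(h,\omega)\,d\nu(\omega).\tag{5.1}$$

*Step II: Reduction to countably many measures.* Fix $l$. For each rational $t$, the open sets $\{\Psi_\nu>t\}$, $\nu\in\mathcal M_l$, have union $\{\Phi_{l-1}>t\}$. As $H_{l-1}$ is second countable, countably many of them have the same union. Collecting the corresponding measures over all rational $t$, we obtain $\nu_1,\nu_2,\dots\in\mathcal M_l$ with

$$\Phi_{l-1}=\sup_{j\ge1}\Psi_{\nu_j}\qquad\text{everywhere on }H_{l-1}.\tag{5.2}$$

*Step III: Linearization.* Let $c<\Phi_0$ be a real number. We construct a strategy with $\int\Phi_l\,d\mathbb P_l^\kappa>c$ for every $l$. This holds for $l=0$.

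If it holds for $l-1$, then (5.2) and monotone convergence give a finite $J$ with

$$\int\max_{j\le J}\Psi_{\nu_j}\,d\mathbb P^\kappa_{l-1}>c.$$

Let $j(h)$ be the least index attaining this maximum at $h$, and put $\kappa_l(h)=\nu_{j(h)}$. This is a Borel map. By (2.2), the integral just displayed equals $\int\Phi_l\,d\mathbb P_l^\kappa$, which completes the inductive step.

For $l=m$, Proposition 3.2 gives

$$c<\int\Phi_m\,d\mathbb P^\kappa_m\le C^p.$$

Since $c<\Phi_0$ was arbitrary, $\mathcal R_0(\mathbf 1)\le C$. ∎

## 6. Consequences

### 6.1. Proof of Corollary 1.3

We may assume that $|f_i|\le1$ everywhere. Use the given system as the first datum in Main Theorem 1.1, with $m=2$. The second block may be any finite family of nonconstant integer polynomials with distinct degrees outside $D$. There are countably many such families, so one set $X'$ of full measure works for all of them. Fix $x\in X'$.

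(i) Write $\phi(n)=\sum_{j=1}^s\theta_{d_j}n^{d_j}$, with $s\ge1$ and distinct $d_j\notin D$. Take the second datum on $\mathbb T^s$ with Haar measure and

$$S_jy=y+\theta_{d_j}e_j,\qquad g_j(y)=e(y_j),\qquad Q_j(n)=n^{d_j}.$$

Its weight at $y$ is $e(y_1+\dots+y_s)\,e(\phi(n))$. Convergence for a single $y$ therefore gives the claim. If $\theta_{d_j}$ is irrational, then $g_j$ is orthogonal to every function invariant under a positive power of $S_j$. So $g_j^\flat=0$, and the limit vanishes.

(ii) On $Y\times[0,1)$, with the product of $\nu$ and Lebesgue measure, consider the invertible measure-preserving map

$$R(y,u)=\big(S^{\lfloor u+\alpha\rfloor}y,\{u+\alpha\}\big).$$

Use it as the second datum, with the function $g(y)$ and the polynomial $Q$. By Fubini's theorem there are $u_j\downarrow0$ such that, for almost every $y$ and all $j$, the averages

$$\frac1N\sum_{n\le N}w_x(n)\,g(S^{\lfloor\alpha Q(n)+u_j\rfloor}y)\tag{6.1}$$

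converge.

The integers $\lfloor\alpha Q(n)+u_j\rfloor$ and $\lfloor\alpha Q(n)\rfloor$ differ only when $\{\alpha Q(n)\}\ge1-u_j$. For irrational $\alpha$, these $n$ have density $u_j$ by Weyl's theorem. For rational $\alpha$, there are no such $n$ once $j$ is large. Hence, for large $j$, the difference between (6.1) and the averages in (ii) has modulus at most $2u_j\|g\|_\infty+o(1)$ as $N\to\infty$. Letting $j\to\infty$ shows that the averages in (ii) form a Cauchy sequence. ∎

### 6.2. A class of noncommuting transformations

The realization in Section 3 also gives a result on a single space, with no assumption on the group generated by the transformations.

**Corollary 6.1.** *Let $T_1,\dots,T_k$ be invertible measure-preserving transformations of a probability space, not necessarily commuting. Let $f_1,\dots,f_k$ be bounded. Assume that $f_i\circ T_i^t$ is $T_j$-invariant whenever $i<j$ and $t\in\mathbb Z$. If $P_1,\dots,P_k\in\mathbb Z[n]$ are nonconstant with distinct degrees, then*

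$$\frac1N\sum_{n\le N}\prod_{i=1}^kf_i(T_i^{P_i(n)}x)$$

*converges almost everywhere.*

*Proof.* Assume $|f_i|\le1$, take $I_j=\{j\}$, and let $\tau_j(x)=(f_j(T_j^tx))_{t\in\mathbb Z}$. The map $T_j$ preserves the measure, fixes $\tau_1,\dots,\tau_{j-1}$ almost everywhere, and shifts $\tau_j$. By uniqueness of disintegration, the conditional law of $\tau_j$ given $(\tau_1,\dots,\tau_{j-1})$ is almost surely shift-invariant.

After a modification on a null set, this conditional law is therefore a Borel map $\kappa_j:H_{j-1}\to\mathcal M_j$. These maps form a strategy, and $(\tau_1,\dots,\tau_k)$ has law $\mathbb P_k^\kappa$. Proposition 3.2 gives the conclusion. ∎

## References

[AM] I. Assani and R. Moore, *Extension of Wiener–Wintner double recurrence theorem to polynomials*, arXiv:1409.0463.

[B] J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, with an appendix by the author, H. Furstenberg, Y. Katznelson and D. Ornstein, Publ. Math. IHÉS **69** (1989), 5–45.

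[CDR] M. Christ, P. Durcik and J. Roos, *Trilinear smoothing inequalities and a variant of the triangular Hilbert transform*, Adv. Math. **390** (2021), 107863.

[DLTT] C. Demeter, M. Lacey, T. Tao and C. Thiele, *Breaking the duality in the return times theorem*, Duke Math. J. **143** (2008), 281–355.

[DT] C. Demeter and C. Thiele, *On the two-dimensional bilinear Hilbert transform*, Amer. J. Math. **132** (2010), 201–256.

[EK] T. Eisner and B. Krause, *(Uniform) convergence of twisted ergodic averages*, arXiv:1407.4736.

[FoK] J. Fornal and B. Krause, *Double recurrence and almost sure convergence: primes and weighted theory*, arXiv:2603.22203.

[FK] N. Frantzikinakis and B. Kuca, *Joint ergodicity for commuting transformations and applications to multiple recurrence*, Invent. Math. **239** (2025), 621–706.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

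[KMPWW] D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, *The multilinear circle method and a question of Bergelson*, Ann. of Math., to appear; arXiv:2411.09478.

[KMT] B. Krause, M. Mirek and T. Tao, *Pointwise ergodic theorems for non-conventional bilinear polynomial averages*, Ann. of Math. **195** (2022), 997–1109.

[KTZ] V. Kovač, C. Thiele and P. Zorin-Kranich, *Dyadic triangular Hilbert transform of two general functions and one not too general function*, Forum Math. Sigma **3** (2015), e25.

[R] D. J. Rudolph, *Fully generic sequences and a multiple-term return-times theorem*, Invent. Math. **131** (1998), 199–228.

[WW] N. Wiener and A. Wintner, *Harmonic analysis and ergodic theory*, Amer. J. Math. **63** (1941), 415–426.

[Z] P. Zorin-Kranich, *A uniform nilsequence Wiener–Wintner theorem for bilinear ergodic averages*, arXiv:1504.04647.
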